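\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Nab}{\overline{\nabla}}
\newcommand{\oR}{\overline{R}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Convergence of generalized Lagrangian mean curvature flow]{A short proof of the convergence theorem for generalized Lagrangian mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Kajigaya and Kunikawa, which extends a result of H. Li. In a compact almost Einstein K\"ahler manifold, an exact Lagrangian with bounded second fundamental form, a spectral gap and small generalized mean curvature in $L^2$ flows exponentially fast to an $f$-minimal Lagrangian. Our proof does not need the volume bound assumed in the original statement. We also show that the companion statement without a spectral gap is false in general, and we prove it when the first eigenfunctions come from ambient isometries.
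\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega,J)$ be a compact K\"ahler manifold of complex dimension $n$ with Ricci form $\rho$. When $\rho=C\omega$, Oh \cite{Oh1} showed that a minimal Lagrangian submanifold is stable under Hamiltonian deformations exactly when the first eigenvalue of its Laplacian is at least $C$, and Smoczyk \cite{Smo1} showed that the mean curvature flow keeps a submanifold Lagrangian. Li \cite{Li} joined these two facts. He proved that the flow converges if the initial mean curvature form is exact and small and the first eigenvalue exceeds $C$.

Behrndt \cite{Beh} found the corresponding flow for \emph{almost Einstein} manifolds, that is, those with
\begin{equation}\label{AE}
\rho=C\omega+n\,dd^cf,\qquad C\in\R,\quad f\in C^\infty(M);
\end{equation}
see also Smoczyk--Wang \cite{SW}. Its velocity is $K=H-n(\Nab f)^\perp$, and it is called the \emph{generalized Lagrangian mean curvature flow} (GLMCF). Kajigaya and Kunikawa extended Li's theorem to this flow in \cite[Theorem 6.1]{KK}. Among later works, Collins--Jacob--Lin \cite{CJL} made Li's argument effective and adapted it to totally real submanifolds. Lee--Tsai \cite{LT} proved $C^1$ stability of a given minimal Lagrangian when $f=0$ and $C\le0$, and Fujihara--Kajigaya--Wood \cite{FKW} replaced smallness by a symmetry assumption.

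Our purpose is to give a shorter proof of the theorem of Kajigaya and Kunikawa (Theorem \ref{main}). We keep Li's basic idea: the spectral gap makes $K$ decay in $L^2$, and this decay stops the submanifold from moving far enough to lose the gap. In \cite{KK} the idea is carried out by restarting the flow after a short time and following four quantities, namely the second fundamental form $B$, the maximum of $|K|$, the first eigenvalue and a noncollapsing constant. Each has its own evolution estimate. We follow only $|B|$ and the length $\int_0^t\max|K|$ of the trajectory. This rests on three observations.

First, the eigenvalue need not be differentiated. The length controls the metric and the measure, hence every Rayleigh quotient. Second, noncollapsing need not be propagated. On a single time slice, the monotonicity formula and Landau's inequality turn $L^2$ smallness of $K$ into $C^m$ smallness. This uses neither the injectivity radius nor the volume of the submanifold, so the volume hypothesis of \cite{Li,KK} disappears. Third, no derivative estimate has to be redone for the weight, because GLMCF is an ordinary mean curvature flow in a warped product. This device is due to Smoczyk \cite{Smo2} for hypersurfaces; see also \cite{MV}. The tools are thus classical, and our contribution is the way they are combined. The only results on the flow that we quote are Behrndt's short-time existence theorem and the standard smoothing estimates for ordinary mean curvature flow.

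A second statement, \cite[Theorem 7.4]{KK}, asserts exponential convergence for certain deformations of an $f$-minimal Lagrangian whose first eigenvalue equals $C$. We give a counterexample to it on the $2$-sphere (Proposition \ref{example}). We then prove it under an additional hypothesis (Theorem \ref{border}).

The plan is as follows. Section 2 fixes notation and derives the evolution of the mean curvature form. Section 3 contains the estimates, and Section 4 the proof of the main theorem. Section 5 treats the borderline case and is not needed for the main theorem.

\section{The flow and the Lagrangian angle}

\subsection{Notation and basic formulas}
Throughout, $M$ is compact and satisfies \eqref{AE}. Our conventions are $\omega=\langle J\cdot,\cdot\rangle$ and $d^cf=-df\circ J$. We put
\[
\oR_k=\sum_{i\le k}\max_M|\Nab^i\oR|,\qquad f_k=\sum_{i\le k}\max_M|\Nab^if|,
\]
where $\Nab$ and $\oR$ are the connection and the curvature of $M$.

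Let $F:L\to M$ be a Lagrangian immersion of a closed manifold. We take $L$ connected, since components can be treated separately. Let $g$ and $d\mu$ be the induced metric and measure, and let $\nabla$ be the induced connection on tensors with values in $\R$ or in $F^*TM$. Thus $B=\nabla dF$ and $H=\operatorname{tr}B$. We set
\[
d\mu_f=e^{nf}d\mu,\qquad \Div_fX=\Div X+n\,df(X),\qquad \Delta_f=\Div_f\nabla .
\]
We write $\|\cdot\|$ for the $L^2(d\mu_f)$ norm and $\lambda_1$ for the first positive eigenvalue of $-\Delta_f$. The field $K=H-n(\Nab f)^\perp$ is the negative gradient of $\Vol_f=\int_Ld\mu_f$, and $F$ is \emph{$f$-minimal} if $K=0$.

By \cite[Section 3]{Beh}, every Lagrangian immersion $F_0$ is the initial value of a unique smooth short-time solution of $\p_tF=K$, and all $F_t$ are Lagrangian. The usual formulas for a normal variation give
\begin{gather}
\p_tg=-2\langle K,B\rangle,\qquad \p_t\,d\mu_f=-|K|^2d\mu_f,\label{dg}\\
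\tfrac12\p_t|B|^2=\langle B_{ij},\nabla_i\nabla_jK+\oR(K,e_i)e_j\rangle+2\langle K,B_{ik}\rangle\langle B_{ij},B_{kj}\rangle,\label{dB}
\end{gather}
with summation over an orthonormal tangent frame $e_1,\dots,e_n$.

\subsection{Exact solutions}
For a vector field $V$ along $F$, let $\alpha_V$ be the $1$-form $\langle JV,dF(\cdot)\rangle$ on $L$. A deformation is \emph{Hamiltonian} if this form is exact for its velocity. As in \cite{KK}, the immersion is called \emph{exact} if $\alpha_K=d\theta$ for a function $\theta$, the \emph{Lagrangian angle}. In that case $JK=\nabla\theta$.

The next formula is known \cite[Lemma 2.7]{KK}. We derive it from the interpretation of $\alpha_K$ as a connection form \cite{Oh2,SW}.

\begin{lemma}\label{angle}
For a family of Lagrangian immersions with normal velocity $V$,
\[
\p_t\alpha_K=d\Div_f(JV)+C\alpha_V.
\]
In particular, GLMCF and Hamiltonian deformations preserve exactness.
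\end{lemma}

\begin{proof}
A local orthonormal tangent frame $e_i(x,t)$ is a unitary frame of $F^*TM$ over space-time. Consider the space-time $1$-form
\begin{equation}\label{xi}
\xi=\sum_i\langle J\Nab e_i,e_i\rangle-nF^*d^cf .
\end{equation}
The sum is $\sqrt{-1}$ times the trace of the connection matrix, so its differential is $F^*\rho$. Hence $d\xi=CF^*\omega$. The tensor $\langle JB(\cdot,\cdot),\cdot\rangle$ is totally symmetric, and $\Nab_te_i-\Nab_{e_i}V$ is tangent to $L$. Therefore $\xi=\alpha_K+\Div_f(JV)\,dt$, and the formula follows by inserting $\p_t$ into $d\xi=CF^*\omega$.

If $V=K$, then $\p_t(e^{-Ct}\alpha_K)$ is exact. If $\alpha_V$ is exact, then so is $\p_t\alpha_K$. This gives the last assertion.
\end{proof}

\section{Estimates along the flow}

In this section $F_t$ is a solution of GLMCF, and
\[
\ell(t)=\int_0^t\max_L|K|(s)\,ds .
\]
The letter $c$ denotes positive constants which may change from line to line.

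\subsection{The $L^2$ norm and the first eigenvalue}

\begin{lemma}\label{energy}
If $F_0$ is exact and $|B|\le\Lambda$ along the flow, then
\begin{gather}
\frac{d}{dt}\|K\|^2\le-2\|\Delta_f\theta\|^2+2(C+\Lambda\ell')\|K\|^2,\label{dE}\\
e^{-c\ell}g_0\le g_t\le e^{c\ell}g_0,\qquad \lambda_1(t)\ge e^{-c\ell}\lambda_1(0),\label{compare}
\end{gather}
where $c=c(n,\Lambda,f_1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{angle}, $\alpha_K=d\theta$ at all times and $\p_t\alpha_K=d(\Delta_f\theta+C\theta)$. We differentiate $\|K\|^2=\int_L|\alpha_K|^2d\mu_f$, use \eqref{dg} and integrate by parts:
\[
\frac{d}{dt}\|K\|^2=-2\|\Delta_f\theta\|^2+2C\|K\|^2+\int_L\big(2\langle K,B(JK,JK)\rangle-|K|^4\big)d\mu_f .
\]
This gives \eqref{dE}. Since $|K|\le\sqrt n\Lambda+nf_1$, \eqref{dg} also shows that $g$ and $d\mu_f$ stay within a factor $e^{c\ell}$ of their initial values. The same is then true of
\[
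\lambda_1=\inf_{v\ \mathrm{nonconstant}}\ \frac{\|dv\|^2}{\min_{a\in\R}\|v-a\|^2}.\qedhere
\]
\end{proof}

\subsection{Higher order estimates}
We recall the standard smoothing estimates for ordinary mean curvature flow \cite[Theorem 3.2 and (3.5)]{CY}. Suppose that a closed immersed submanifold of a compact Riemannian manifold $N$ moves by mean curvature for $0\le t\le\tau$, and that its second fundamental form satisfies $|\widehat B|\le\Lambda$. Then
\begin{equation}\label{classical}
(\p_t-\Delta)|\widehat B|^2\le c_0,\qquad |\nabla^m\widehat B|(\tau)\le c_m\quad(m\ge1).
\end{equation}
Here $c_m$ depends only on $m$, $\dim N$, $\Lambda$, bounds for the curvature of $N$ and its first $m+1$ derivatives, and, for $m\ge1$, on $\tau$.

\begin{lemma}\label{smooth}
\textup{(1)} Suppose $|B|\le\Lambda_0$ at $t=0$, and put $\Lambda^2=\Lambda_0^2+n^2f_1^2+2$. There is $\tau_0=\tau_0(n,\Lambda_0,\oR_1,f_3)>0$ such that $|B|^2\le\Lambda^2-1$ for $t\le\tau_0$, as long as the flow exists.

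\textup{(2)} For any $\Lambda,\tau>0$, if $|B|\le\Lambda$ on $[t-\tau,t]$, then at time $t$
\[
|\nabla^mB|+|\nabla^mK|\le c(m,n,\Lambda,\tau,\oR_{m+1},f_{m+3})\qquad(m\ge0).
\]
\end{lemma}

\begin{proof}
Give $N=M\times S^1$ the metric $\langle\cdot,\cdot\rangle+e^{2nf}d\sigma^2$, and let $e_0=e^{-nf}\p_\sigma$. For vector fields $X,Y$ on $M$, the connection of $N$ is
\[
\widehat\nabla_XY=\Nab_XY,\quad \widehat\nabla_Xe_0=0,\quad \widehat\nabla_{e_0}X=n\,df(X)e_0,\quad \widehat\nabla_{e_0}e_0=-n\Nab f .
\]
So the $k$-th derivative of the curvature of $N$ is bounded in terms of $k,n,\oR_k,f_{k+2}$. The immersion $F_t\times\mathrm{id}:L\times S^1\to N$ has
\[
\widehat B(e_i,e_j)=B(e_i,e_j),\qquad \widehat B(e_i,e_0)=0,\qquad \widehat B(e_0,e_0)=-n(\Nab f)^\perp .
\]
Its mean curvature is therefore $K$, so it moves by ordinary mean curvature flow. Moreover $|B|^2\le|\widehat B|^2\le|B|^2+n^2f_1^2$.

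In (1), the maximum principle and \eqref{classical} give $|\widehat B|^2\le\Lambda^2-2+c_0t$ as long as $|\widehat B|\le\Lambda$. We take $\tau_0=1/c_0$. For (2), the slices $\sigma=\mathrm{const}$ are totally geodesic both in $N$ and in $L\times S^1$. Hence $\nabla^mB$ and $\nabla^mK$ are the restrictions to a slice of $\nabla^m\widehat B$ and of its trace, and \eqref{classical} applies.
\end{proof}

\subsection{Pointwise estimates from the $L^2$ norm}
The next lemma concerns a single immersion. The use of a gradient bound in its proof follows \cite[Section 3.3]{Li}.

\begin{lemma}\label{interp}
If $|\nabla^jK|\le A$ for $0\le j\le m+1$, then
\[
\sum_{j\le m}\max_L|\nabla^jK|\le c\,\|K\|^{2^{-m}/(n+1)},\qquad c=c(m,n,A,\oR_0,f_1,\inj(M)).
\]
\end{lemma}

\begin{proof}
Put $a_j=\max|\nabla^jK|$ and choose $x\in L$ with $|K|(x)=a_0$. Let $r$ be the distance from $x$ in $L$, and let $\bar r=\dist_M(F(x),F(\cdot))\le r$. Since $|H|\le A+nf_1$, the Hessian comparison theorem gives $s_0=s_0(\oR_0,\inj(M))\in(0,1]$ such that $\bar r^2$ is smooth and $\Delta(\bar r^2/2)\ge n-cr$ on $\{r\le s_0\}$. We integrate this inequality against $(s-r)_+$. The Lipschitz function $W(s)=\int_L(s-r)_+\,d\mu$ then satisfies
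\[
(n-cs)W\le\int_{\{r<s\}}\bar r\,\langle\nabla\bar r,\nabla r\rangle\,d\mu\le\int_{\{r<s\}}r\,d\mu=sW'-W
\]
for almost every $s\le s_0$. Thus $e^{cs}s^{-n-1}W$ is nondecreasing. Its limit at $s=0$ is a positive dimensional constant, so $s^{n+1}\le cW(s)$ for $s\le s_0$.

The function $|K|^2$ is Lipschitz with constant $b=2A^2/s_0$. Taking $s=a_0^2/b\le s_0$, we get $|K|^2\ge b(s-r)_+$. Integration yields $a_0^{2(n+1)}\le c\|K\|^2$, which is the case $m=0$.

The rest is Landau's inequality. Write $\nabla^jK$ in a parallel frame along a geodesic with unit initial vector $v$. Taylor's formula gives $|\nabla_v\nabla^jK|\le2a_j/h+ha_{j+2}/2$ for every $h>0$. Hence $a_{j+1}\le2\sqrt{nAa_j}$ for $j<m$. Since $a_0\le A$, it follows that $a_j\le c\,a_0^{2^{-m}}$ for all $j\le m$.
\end{proof}

The passage to a smooth limit is the usual one (cf.\ \cite[Section 14]{Ham}).

\begin{lemma}\label{limit}
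Suppose that $|B|$ is bounded on $[0,T)$. If $T<\infty$, the flow extends past $T$. If $T=\infty$ and $\|K\|$ decays exponentially, then $F_t$ converges exponentially fast in every $C^m$ to an $f$-minimal Lagrangian immersion.
\end{lemma}

\begin{proof}
Here the constants may depend on the solution. Fix $\tau\in(0,T)$ and work on $[\tau,T)$. By Lemma \ref{smooth}, all $\nabla^mB$ and all $k_m(t)=\sum_{j\le m}\max|\nabla^jK|$ are bounded. In the second case $k_m$ decays exponentially by Lemma \ref{interp}. So $k_m$ is integrable in both cases.

By \eqref{dg}, $|\nabla^m\p_tg|\le ck_m$. Hence the metrics $g_t$ are uniformly equivalent, and their Christoffel symbols satisfy $|\nabla^m\p_t\Gamma|\le ck_{m+1}$. In a fixed finite atlas, expressing $m$-th partial derivatives by covariant ones involves only derivatives of $\Gamma$ of order less than $m$. By induction and integration in time, all partial derivatives of $\Gamma$ are therefore bounded. After embedding $M$ in a Euclidean space, we obtain $\|\p_tF\|_{C^m}\le ck_m$.

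Thus $F_t$ converges smoothly to a Lagrangian immersion $F_T$, and $\|F_t-F_T\|_{C^m}\le c\int_t^Tk_m$. If $T<\infty$, short-time existence continues the flow from $F_T$. If $T=\infty$, the limit has $K=0$.
\end{proof}

\section{Convergence I: the case of a spectral gap}

We now prove the main theorem. It contains \cite[Theorem 6.1]{KK}, where one also assumes $\Vol_f(L)\le V_0$ and allows $\epsilon_0$ to depend on $V_0$, $\oR_5$ and $f_7$.

\begin{theorem}\label{main}
Let $M$ be a compact K\"ahler manifold with $\rho=C\omega+n\,dd^cf$. Given $\Lambda_0,\delta_0>0$, there is
\[
\epsilon_0=\epsilon_0(n,\Lambda_0,\delta_0,C,\oR_4,f_6,\inj(M))>0
\]
with the following property. If $F_0:L\to M$ is an exact Lagrangian immersion of a closed manifold and
\[
|B|\le\Lambda_0,\qquad \lambda_1\ge C+\delta_0,\qquad \int_L|K|^2d\mu_f\le\epsilon_0,
\]
then the GLMCF starting from $F_0$ exists for all time and converges exponentially fast in every $C^m$ to an $f$-minimal Lagrangian immersion.
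\end{theorem}

\begin{proof}
Take $\Lambda$ and $\tau_0$ from Lemma \ref{smooth}(1). By Lemma \ref{limit}, the flow exists beyond $\tau_0$. We choose three constants $\eta$, $\tau$, $\epsilon_0$ in this order, each depending only on the data listed in the theorem.

Expansion in eigenfunctions gives $\|\Delta_f\theta\|^2\ge\lambda_1\|K\|^2$. So by \eqref{compare} there is $\eta>0$ such that
\begin{equation}\label{gap}
\|\Delta_f\theta\|^2\ge(C+\delta_0/2)\|K\|^2
\end{equation}
holds for as long as the flow satisfies
\begin{equation}\label{boot}
|B|\le\Lambda,\qquad \ell\le\eta .
\end{equation}
On $[0,\tau_0]$ we have $\ell'\le\sqrt n\Lambda+nf_1$, so we can fix $\tau\in(0,\tau_0]$ with $\ell(\tau)\le\eta/2$. Let $T\in(\tau,\infty]$ be the supremum of the times up to which the flow exists and satisfies \eqref{boot}.

Integrating \eqref{dE} with the help of \eqref{gap}, we find
\begin{equation}\label{decay}
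\|K\|^2\le e^{2\Lambda\eta}\,\epsilon_0\,e^{-\delta_0t}\qquad\text{on }[0,T).
\end{equation}
On $[\tau,T)$, Lemma \ref{smooth}(2) bounds $\nabla^jK$ for $j\le3$. Lemma \ref{interp} with $m=2$ then gives
\[
|K|+|\nabla^2K|\le c\,(\epsilon_0e^{-\delta_0t})^\beta,\qquad \beta=\frac1{8(n+1)} .
\]
By \eqref{dB}, $\p_t|B|^2$ obeys a bound of the same form. Integrating from $\tau$, we obtain
\[
|B|^2\le\Lambda^2-1+c\,\epsilon_0^\beta,\qquad \ell\le\eta/2+c\,\epsilon_0^\beta\qquad\text{on }[0,T),
\]
where $c$ depends only on the listed data, and not on $T$ or $\epsilon_0$.

Choose $\epsilon_0$ with $c\,\epsilon_0^\beta<\min\{1,\eta/2\}$. If $T$ were finite, the flow would extend past $T$ by Lemma \ref{limit}, and \eqref{boot} would persist a little longer by continuity. Hence $T=\infty$, and the theorem follows from \eqref{decay} and Lemma \ref{limit}.
\end{proof}

\section{Convergence II: the borderline case}

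Let $\phi:L\to M$ be an $f$-minimal Lagrangian immersion. Its Hamiltonian deformations are exact by Lemma \ref{angle}. If $\lambda_1>C$, Theorem \ref{main} therefore applies to all of them which are sufficiently $C^2$-close to $\phi$.

Suppose now that $\lambda_1=C>0$. A Hamiltonian deformation $\phi_s$ is called \emph{essential} if $\frac{d^2}{ds^2}\big|_{s=0}\Vol_f(\phi_s)>0$. The assertion of \cite[Theorem 7.4]{KK} is that, for an essential deformation, the flow from $\phi_s$ converges exponentially fast once $\phi_s$ is sufficiently $C^3$-close to $\phi$.

\subsection{A slowly converging flow}
Slow convergence to a degenerate critical point is a familiar phenomenon. See \cite{AS,CCR}, and \cite[Appendix A]{CM} for slow ancient flows on spheres of revolution. It occurs here as well.

\begin{proposition}\label{example}
There are a K\"ahler metric on $S^2$ with $\rho=\omega+dd^cf$, an $f$-minimal circle with $\lambda_1=1$, and an essential Hamiltonian deformation $\phi_s$ of it, with the following property. For every small $s>0$, the flow from $\phi_s$ exists for all time, and its Hausdorff distance from the circle is comparable to $t^{-1/2}$ as $t\to\infty$.
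\end{proposition}

\begin{proof}
Let $x\in\R/2\pi\mathbb Z$ be the longitude and $y\in[-1,1]$ the height. Take the metric $\Theta\,dx^2+\Theta^{-1}dy^2$, with $\omega=dx\wedge dy$, and the weight $f(y)$, where
\[
\frac1{\Theta(y)}=\frac1{1-y^2}+4y^2,\qquad \Theta f'=-y-\frac{\Theta'}2,\qquad f(0)=0 .
\]
Both are smooth on $S^2$ because $\Theta(\pm1)=0$ and $\Theta'(\pm1)=\mp2$. We have $\rho=-\frac12\Theta''\omega$ and $d^cf=(y+\frac12\Theta')dx$, so $\rho=\omega+dd^cf$.

A graph $y=u(x)$ makes the angle $\vartheta=\arctan(u_x/\Theta(u))$ with $\p_x$. The sum in \eqref{xi} equals $-d\vartheta+\frac12\Theta'dx$, so $\alpha_K=-d\vartheta-u\,dx$. The velocity $u_t\p_y$ corresponds to the form $-u_t\,dx$. Up to reparametrization, GLMCF is therefore
\begin{equation}\label{graph}
u_t=P(u):=\Big(\arctan\frac{u_x}{\Theta(u)}\Big)_x+u .
\end{equation}
The equator $u=0$ is $f$-minimal. It has length $2\pi$ and $f$ is constant on it, so $\lambda_1=1$. Let $\phi_s$ be the graph of $sq$, where $q=\sin x+\frac14\sin2x$. This deformation is Hamiltonian since $\int q\,dx=0$. It is essential since
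\[
\frac{d^2}{ds^2}\Big|_{s=0}\Vol_f(\phi_s)=\int_0^{2\pi}(q_x^2-q^2)\,dx=\frac{3\pi}{16}.
\]

As barriers we use $v_a=a\sin x+\frac12a^3\sin3x$. Up to terms of fifth order,
\[
P(u)=\big(u_x+5u^2u_x-\tfrac13u_x^3\big)_x+u,
\]
and substitution gives $P(v_a)=-a^3\sin x+O(a^5)$. The function $P(v_a)$ is smooth in $(a,x)$ and vanishes at $x=0,\pi$. Hence
\[
P(v_a)=-a^3(1+O(a^2))\sin x,\qquad \p_av_a=(1+O(a^2))\sin x .
\]
Put $a_-(t)=(16s^{-2}+4t)^{-1/2}$ and $a_+(t)=(\frac14s^{-2}+t)^{-1/2}$, so that $a_-'=-2a_-^3$ and $a_+'=-\frac12a_+^3$. For small $s$, the function $v_{a_-}$ is a subsolution and $v_{a_+}$ a supersolution of \eqref{graph} on $[0,\pi]$. At $t=0$ they enclose $sq=s(1+\frac12\cos x)\sin x$. The solution $u$ stays odd by uniqueness, so it vanishes at $0$ and $\pi$. The comparison principle gives
\begin{equation}\label{barrier}
v_{a_-(t)}\le u(\cdot,t)\le v_{a_+(t)}\qquad\text{on }[0,\pi].
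\end{equation}

In particular $|u|\le1/2$. The part of $P(u)$ without $u_{xx}$ is $G(u,u_x)$, where $G(y,p)=y-\Theta'p^2/(\Theta^2+p^2)$, and $\p_yG$ is bounded for $|y|\le1/2$, $p\in\R$. The maximum principle for $u_x$ thus gives $|u_x|\le ce^{ct}$. By the standard theory of quasilinear parabolic equations, $u$ exists for all time. Now \eqref{barrier} proves the proposition.
\end{proof}

Thus \cite[Theorem 7.4]{KK} does not hold as stated. Our metric is not Einstein, so the example says nothing about \cite[Theorem 1.4]{Li}.

\subsection{Eigenfunctions coming from isometries}
Exponential convergence does hold when the degeneracy is caused by symmetry. The argument parallels the use of the Futaki invariant for the K\"ahler--Ricci flow in \cite{PS}.

\begin{theorem}\label{border}
Let $\phi:L\to M$ be an $f$-minimal Lagrangian immersion with $\lambda_1=C$. Suppose that every first eigenfunction has the form $h\circ\phi$, where $h\in C^\infty(M)$ and $J\Nab h$ is a Killing field preserving $f$. Then the conclusion of Theorem \ref{main} holds for every exact Lagrangian immersion $F_0$ sufficiently $C^2$-close to $\phi$.
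\end{theorem}

\begin{proof}
Let $C+\delta_0$ be the smallest eigenvalue above $C$, and let $\|\cdot\|_0$ be the norm defined by $\phi$. Consider an exact Lagrangian immersion $F$ such that $F$ and its induced metric are $\kappa$-close in $C^0$ to those of $\phi$. Normalize its angle $\theta$ to have mean zero for the weighted measure of $\phi$. Let $\psi=h\circ\phi$ be the projection of $\theta$ to the first eigenspace, with $h$ chosen to depend linearly on $\psi$. Then
\[
\|\theta-\psi\|_0\le(C+\delta_0)^{-1/2}\|d\theta\|_0,\qquad \|h\circ F-\psi\|_0\le c\kappa\|\psi\|_0\le c\kappa\|d\theta\|_0 .
\]
For a fixed small $\kappa$, it follows that $\|\theta-h\circ F\|\le(C+\delta_0/2)^{-1/2}\|K\|$ in the norms of $F$. The flow of $J\Nab h$ preserves $\Vol_f$, so the first variation formula shows that $d\theta$ is $L^2$-orthogonal to $d(h\circ F)$. Hence
\[
\|K\|^2=-\int_L(\theta-h\circ F)\,\Delta_f\theta\,d\mu_f\le(C+\delta_0/2)^{-1/2}\|K\|\,\|\Delta_f\theta\|,
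\]
which is \eqref{gap}.

Let $\Lambda_0$ exceed the maximum of $|B|$ for $\phi$. We have $\dist_M(F_t,F_0)\le\ell(t)$, and \eqref{compare} controls $g_t$. So there is $\eta>0$ such that, for all $F_0$ near $\phi$, inequality \eqref{gap} holds for as long as \eqref{boot} does. This was the only use of the eigenvalue hypothesis in the proof of Theorem \ref{main}. The other two hypotheses hold when $F_0$ is $C^2$-close to $\phi$, so that proof applies.
\end{proof}

For instance, the theorem applies to $\R P^n$ and to the Clifford torus in $\mathbb CP^n$, whose first eigenfunctions are restrictions of Hermitian quadratic forms.

\end{document}
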